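\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[The homotopy type of the isodelaunay complex]{A short proof that the isodelaunay complex has the homotopy type of the stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a stratum $\cH(\kappa)$ of abelian differentials is homotopy equivalent to Zykoski's finite isodelaunay complex. We write down the two homotopy inverses directly, without a nerve lemma or a triangulation of the stratum. We work with Zykoski's explicit list of the simplices. He also describes the complex as a nerve. We show that the two descriptions can differ, and that his argument for the nerve has a gap, which we do not fill.
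\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of what is known about the topology of moduli spaces of curves comes from combinatorial models, such as Harer's complexes of arcs \cite{Har}. The strata $\cH(\kappa)$ of abelian differentials are less well understood. Their components are classified \cite{KZ}, their homology stabilizes in a range \cite{Tos}, and many of them fail to be aspherical \cite{CHQY}. A combinatorial model for them was introduced by Zykoski \cite{Zyk}, using the $L^\infty$-Delaunay triangulations of Gu\'eritaud \cite{Gue} and Frankel \cite{Fra}.

The model is as follows. A \emph{Delaunay datum} $A=(\Delta,v)$ consists of the $L^\infty$-Delaunay triangulation $\Delta$ of a marked translation surface and the signs $v$ of the real and imaginary parts of its edges. The closure of the set of surfaces with datum $A$ is the \emph{isodelaunay region} $\cD_A$. Let $\iota(A,B)$ be the largest intersection number of an edge of $A$ with an edge of $B$. The complex $\cN(\kappa)$ has the Delaunay data as vertices, and a finite set $\sigma$ of them spans a simplex when
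\[
\cD_\sigma:=\bigcap_{A\in\sigma}\cD_A\neq\varnothing
\qquad\text{and}\qquad
\iota(A,B)\le 2\ \text{ for all }A,B\in\sigma .
\]

\begin{thm}\label{main}
The marked stratum $\cH_{\mathrm{marked}}(\kappa)$ is homotopy equivalent to $\cN(\kappa)$, equivariantly for the mapping class group $G$. Hence $\cH(\kappa)\simeq\cN(\kappa)/G$. After two barycentric subdivisions, this quotient is a finite simplicial complex $\mathcal I(\kappa)$.
\end{thm}

This is \cite[Theorem 1.1]{Zyk}, with one qualification. That paper describes its complex in two ways and treats them as interchangeable. Ours is the description in \cite[\S5.2]{Zyk}, from which the complex is to be computed. The other, \cite[Definition 5.8]{Zyk}, is the nerve of the regions with a locus $\cT$ of triple intersections removed. We show in Appendix \ref{app} that this nerve can be a proper subcomplex of $\cN(\kappa)$. We also show that the sets $\cD_\sigma\setminus\cT$ need not be star-shaped, although the proof of \cite[Theorem 5.9]{Zyk} relies on this to contract them. For the nerve we prove less than Theorem \ref{main}. Its quotient is finite and has $\cH(\kappa)$ as a homotopy retract, and the two are homotopy equivalent whenever the contractibility asserted in \cite{Zyk} holds. We leave open whether the nerve has the right homotopy type for every $\kappa$.

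Several ideas below are borrowed, although we reprove what we use. The convexity of the regions, the fact that triple intersections occur only in tall cylinders, and the homotopy that shrinks those cylinders are due to Zykoski. The comparison of two squares and the pencil of squares through two points come from \cite[Proposition 2.1]{Gue}. The local test for a triangulation to be $L^\infty$-Delaunay is Frankel's \cite[Theorem 4.2]{Fra}, as is the local finiteness of the regions, and our proof of the test adapts Delaunay's \cite{Del}. The maps of Section \ref{complex} are modelled on the proof of the nerve theorem for convex covers in \cite[\S3]{BKRR}. For Euclidean Delaunay regions, which are much less understood, see \cite{FZ}.

\subsubsection*{Overview of the main argument}
The regions are convex, so there is a piecewise linear map $\psi$ from $\cN(\kappa)$ to the marked stratum. In the other direction, we shrink all cylinders to modulus at most $1$. No triple intersections survive, so a partition of unity gives a map $\phi$ to $\cN(\kappa)$. Straight lines show that $\psi\phi$ is homotopic to the identity. For $\phi\psi$, we follow each region through the shrinking and record the regions that it passes into. These continue to span a simplex, and a second partition of unity turns them into the required homotopy.

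This last step is the main simplification. It replaces the equivariant nerve lemma of \cite{Zyk}, together with the invariant triangulation and regular neighbourhoods needed to apply it. The geometry is also shorter. Triple intersections are handled by a pigeonhole argument on the two ends of an edge, which covers degenerate edges as well. The effect of shrinking is found by enlarging a single square.

\subsubsection*{Outline of the paper}
Section \ref{regions} proves that the regions form a locally finite convex cover. Section \ref{triple} locates the triple intersections and shows that shrinking creates none. Section \ref{complex} proves Theorem \ref{main}. The appendix treats the nerve and is not used in the proof.

\section{Isodelaunay regions}\label{regions}

Fix a closed surface $S_g$, a set $\Sigma=\{x_1,\dots,x_n\}\subset S_g$ of \emph{singularities}, and nonnegative integers $\kappa=(k_1,\dots,k_n)$ with sum $2g-2$. Let $X=\cH_{\mathrm{marked}}(\kappa)$ be the space of translation structures with cone angle $2\pi(k_i+1)$ at $x_i$, up to isotopy rel $\Sigma$. Let $G$ be the group of mapping classes of $(S_g,\Sigma)$ that preserve the numbers $k_i$. We use the following standard facts \cite{AM}.
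\begin{itemize}
\item $X$ is a manifold, and the period map $\Phi:X\to H^1(S_g,\Sigma;\C)$ is an equivariant local homeomorphism. So two continuous sections of $\Phi$ over a connected set are equal if they agree at one point.
\item $G$ acts properly discontinuously with quotient $\cH(\kappa)$. So $X$ has an invariant metric.
\item (Masur's criterion.) The surfaces of area at most $1/\varepsilon$ with no saddle connection shorter than $\varepsilon$ form a compact subset of $\cH(\kappa)$.
\end{itemize}

\subsection{Squares and chords}

\begin{defn}
A \emph{square} in $M\in X$ is a map $(0,s)^2\to M\setminus\Sigma$ that is a translation in charts. Its \emph{contacts} are the boundary points that its continuous extension sends to $\Sigma$. A path through the open square between two distinct contacts defines a homotopy class of arcs in $M\setminus\Sigma$, which we call a \emph{chord} of the square, or of $M$.
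\end{defn}

The two contacts may lie on one side, even with other contacts between them. The side of a square is at most twice the diameter of $M$.

\begin{lem}\label{limit}
Let $M_j\to M$ in $X$, and let $\gamma_j$ be a chord of a square $S_j$ in $M_j$. Along a subsequence, the $S_j$ converge to a square $S$ in $M$, and the $\gamma_j$ all equal one chord of $S$.
\end{lem}

\begin{proof}
Identify $M_j$ with $M$ by maps that are affine on the triangles of a fixed geodesic triangulation. Their derivatives tend to the identity. The sides of the $S_j$ are bounded, and the two contacts of $\gamma_j$ are at least as far apart as the ends of a shortest saddle connection. By Arzel\`a--Ascoli we may assume that the closed squares converge and that these contacts have distinct limits. A point at distance $r$ from the boundary of a square is at distance at least $r$ from $\Sigma$, so the limit is a square. Represent $\gamma_j$ by the segments from its contacts to the centre. These paths converge and approach $\Sigma$ only at their ends, so they are eventually homotopic to their limit.
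\end{proof}

We lift squares and arcs to the universal cover of $M\setminus\Sigma$ and develop them in $\C$. If two lifted squares overlap, their union develops injectively, and we identify them with their images $Q_1,Q_2$. A contact of one is then not in the other, and is a contact of the other if it lies on its boundary. Two lifted arcs \emph{cross} if they cannot be homotoped apart. The intersection number $\iota(\gamma_1,\gamma_2)$ is the number of lifts of $\gamma_2$ that cross a given lift of $\gamma_1$. Two sides of squares are \emph{alike} if both are bottom sides, both are left sides, and so on.

\begin{lem}\label{cross}
Suppose that chords $\gamma_1,\gamma_2$ of lifted squares $Q_1,Q_2$ cross. Then either $Q_1=Q_2$ and this square has at least four contacts, or two alike sides of $Q_1$ and $Q_2$ overlap in a segment containing an end of $\gamma_1$ and a different end of $\gamma_2$.
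\end{lem}

\begin{proof}
The squares overlap, and the four ends are distinct and alternate on the Jordan curve $J=\partial(Q_1\cup Q_2)$. Otherwise the chords could be made disjoint in $Q_1\cup Q_2$. Suppose $Q_1\ne Q_2$. A square that is wider than another is also taller, so each of $J_1=J\setminus\overline Q_2$ and $J_2=J\setminus\overline Q_1$ is connected or empty. Only ends of $\gamma_i$ lie in $J_i$. Alternation therefore forces a component of the remainder $\partial Q_1\cap\partial Q_2$ to contain an end of each chord.

This component is the overlap of two alike sides, unless one square sits in a corner of the other. In that case it consists of two such overlaps. It then contains both ends of the smaller square's chord and, between them, an end of the other chord. So one of the two overlaps has the required property.
\end{proof}

We also need the \emph{pencil} of planar squares whose boundary contains the points $0$ and $(a,b)$, where $a,b>0$. If $a\ge b$, its members are, in order,
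\begin{gather*}
[0,s]\times[b-s,b]\quad(\infty>s\ge a),\qquad
[0,a]\times[y,y+a]\quad(b-a\le y\le0),\\
[a-s,a]\times[0,s]\quad(a\le s<\infty).
\end{gather*}
The case $a<b$, and that of negative slope, follow by reflection. Along the pencil, the part of the square above the line through the two points grows, and the part below shrinks.

\subsection{The $L^\infty$-Delaunay triangulation}

\begin{defn}
A geodesic triangulation $\Delta$ of $M$ with vertex set $\Sigma$ is \emph{$L^\infty$-Delaunay} if no edge is horizontal or vertical, and each triangle is inscribed in a square whose only contacts are its three vertices. Let $v$ record the signs of the real and imaginary parts of the periods of the oriented edges. A pair $A=(\Delta,v)$ arising in this way, with $\Delta$ taken up to isotopy, is a \emph{Delaunay datum}. We write $\cD_A^\circ\subset X$ for the set of surfaces with datum $A$, and $\cD_A$ for its closure.
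\end{defn}

The group $G$ permutes the data with finite stabilizers and finitely many orbits, because it does so for triangulations.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $M\in\cD^\circ_A$, then every chord of $M$ is an edge of $A$.
\item If $M\in\cD_A$, then every edge of $A$ is a chord of $M$.
\item The regions $\cD_A$ form a locally finite cover of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The square around a Delaunay triangle has three contacts, no two on one side. By Lemma \ref{cross} a chord crosses no edge of $A$, so it is an edge. This proves (1). Lemma \ref{limit} gives (2). It also gives local finiteness: if $M_j\in\cD^\circ_{A_j}$ converge, then some subsequence of the $A_j$ is constant.

It remains to show that the sets $\cD_A^\circ$ have dense union, for which we follow \cite{Gue}. Off countably many hyperplanes in period coordinates, $M$ has no horizontal or vertical saddle connection. Nor does it have a square with four contacts, since the width of one chord would equal the height of another. On such an $M$, no two lifted chords cross, by Lemma \ref{cross}. So the chords are finitely many disjoint saddle connections. There is at least one, as we see by growing a square from a corner at a singularity. By moving through the pencil of a chord until a third contact appears, we find an $L^\infty$-Delaunay triangle on each side of it. The union of these triangles is open and closed in $M\setminus\Sigma$, so they triangulate $M$.
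\end{proof}

\subsection{Isodelaunay regions are convex}

\begin{thm}\label{convex}
The period map takes each $\cD_A$ homeomorphically onto a convex set.
\end{thm}

\begin{proof}
Let $A=(\Delta,v)$. No triangle of $\Delta$ has three slopes of the same sign, since its middle vertex would lie inside its square. So any cohomology class with signs $v$ makes each triangle nondegenerate, with the orientation determined by $v$. Gluing the triangles gives a continuous section $s_A$ of $\Phi$ over these classes.

\smallskip\noindent\textbf{The local test.}
Fix such a class. Up to reflection, an edge develops as the segment from $0$ to $(a,b)$ with $a,b>0$. Let $p=(x,y)$ and $p'=(x',y')$ be the third vertices of the triangles $T$ above it and $T'$ below it. By the condition on slopes, $p$ and $p'$ lie outside the box $[0,a]\times[0,b]$, with $x<a$, $y>0$, $x'>0$ and $y'<b$. Hence $p$ lies on the boundary of a square $Q_T$ of the pencil. We choose such a planar square for every triangle. We claim that $p'\in\overline Q_T$ if and only if
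\begin{equation}\label{test}
\bigl(0<x,x'<a\ \text{ and }\ y-y'\le a\bigr)\quad\text{or}\quad
\bigl(0<y,y'<b\ \text{ and }\ x'-x\le b\bigr).
\end{equation}
To contain both points, $\overline Q_T$ must extend the box leftwards or upwards, and also rightwards or downwards. It cannot extend both left and down, or both up and right. So it extends only vertically and has side $a$, or only horizontally and has side $b$. This gives \eqref{test}. Conversely, in the first case of \eqref{test}, $p$ is on the top side of $Q_T$, whose side is at least $a$, so $p'\in\overline Q_T$. The second case is symmetric.

Whether $0<x,x'<a$ or $0<y,y'<b$ depends only on $v$. So the classes with signs $v$ for which \eqref{test} fails at every edge form an open convex set $P$, and $\cD_A^\circ\subset s_A(P)$.

\smallskip\noindent\textbf{From local to global.}
Now consider a surface in $s_A(P)$. For adjacent triangles, $p'$ lies in $\overline Q_{T'}$ but not in $\overline Q_T$. By the monotonicity of the pencil, the part of $\overline Q_T$ beyond the common edge lies in $\overline Q_{T'}$. Suppose that a straight segment from an interior point of $T$ first meets $\Sigma$ at a point that develops to $z\in\overline Q_T$, after crossing triangles $T=T_0,\dots,T_k$ with $k\ge1$. By induction $z\in\overline Q_{T_{k-1}}$. But $z$ is the third vertex of $T_k$, which contradicts the definition of $P$. So $Q_T$ is a square in the surface, and its only contacts are the vertices of $T$. Thus $\cD^\circ_A=s_A(P)$.

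\smallskip\noindent\textbf{The closure.}
Let $P^*\subset\overline P$ be the set where no edge has period zero. It is convex, because $|\Re|+|\Im|$ of the period of each edge is linear on $\overline P$. Lemma \ref{basic}(2) gives $\Phi(\cD_A)\subset P^*$. It suffices to extend $s_A$ continuously to $P^*$, since the extension is then inverse to $\Phi|_{\cD_A}$.

Let $z_j\in P$ tend to $z\in P^*$, and put $M_j=s_A(z_j)$. Given a saddle connection $\gamma$ of $M_j$, grow a square from a corner at one end of $\gamma$, in a quadrant containing $\gamma$. It acquires a second contact by the time its side is $\|\gamma\|_\infty$, and the resulting chord is an edge of $A$. So the lengths of saddle connections on the $M_j$ are bounded below. By Masur's criterion, $g_jM_j$ converges along a subsequence, for some $g_j\in G$. The regions are locally finite and $A$ has finite stabilizer, so these $g_j$ take finitely many values. Hence a subsequence of the $M_j$ converges, say to $M$.

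Take a ball $U$ about $z$ and a section of $\Phi$ over $U$ through $M$. It agrees with $s_A$ at some $z_j$, and hence on the convex set $U\cap P$. This gives the extension near $z$.
\end{proof}

We may therefore form convex combinations of surfaces lying in a common region. By uniqueness of sections, the result does not depend on the region used. In particular, each $\cD_\sigma$ is convex.

\section{Triple intersections}\label{triple}

A \emph{cylinder} is a maximal open annulus of parallel closed geodesics in $M\setminus\Sigma$. We write $w$ for its circumference and $h$ for its height, and call it \emph{tall} if $h>w$. An arc that traverses a horizontal cylinder from bottom to top has a horizontal displacement $d$, its \emph{drift}. Everything in this section is invariant under the symmetries of the square, so we state results for horizontal cylinders only.

\begin{rem}\label{cyl}
Let $C$ be a horizontal cylinder.
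\begin{enumerate}
\item A square of side greater than $w$ that meets $C$ lies in $C$. Otherwise it would contain a segment of $\partial C$ longer than $w$, and hence a singularity.
\item Let two arcs traverse $C$ with drifts $d_1>d_2$. A lift of the second crosses a lift of the first, in the same strip, exactly when it starts to the right of it and ends to the left of it. These lifts correspond to the multiples of $w$ in an open interval of length $d_1-d_2$.
\end{enumerate}
\end{rem}

\subsection{Triple intersections lie in tall cylinders}

\begin{prop}\label{three}
Let $\gamma_1,\gamma_2$ be simple chords of $M$ with $\iota(\gamma_1,\gamma_2)\ge3$. Then, up to a quarter turn, both traverse a horizontal cylinder, and their drifts satisfy $|d_i|\le h$ and $|d_1-d_2|>2w$. In particular, the cylinder is tall.
\end{prop}

\begin{proof}
Let $\gamma_i$ be a chord of a square $S_i$ of side $s_i$, with $s_1\ge s_2$. Fix a lift of $\gamma_1$, in a lift $Q_1$ of $S_1$. Three lifts of $\gamma_2$ cross it, and their squares are distinct translates of one another. To each, assign the end of $\gamma_1$ given by Lemma \ref{cross}, or either end if the square equals $Q_1$. Two of the squares, $Q$ and $Q'$, receive the same end, which we place at $0$.

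We claim that $0$ lies on three alike sides of $Q_1$, $Q$ and $Q'$. If not, then $0$ is a corner of $Q_1$, and up to symmetry
\[
Q_1=(0,s_1)^2,\quad Q=(-r,s_2-r)\times(0,s_2),\quad Q'=(0,s_2)\times(-r',s_2-r')
\]
with $0<r,r'<s_2$. Lemma \ref{cross}, applied to $Q$, gives a contact $(x,0)$ of $Q_1$ with $0<x\le s_2-r$. This contact lies in $Q'$, which is impossible.

So we may assume that $0$ lies on all three bottom sides. Then $Q'=Q+u$ with $u$ real and $0<|u|\le s_2$. Corresponding points of $Q$ and $Q'$ are joined by horizontal segments in $Q\cup Q_1\cup Q'$, and these close up in $M$. Hence $S_2$ lies in a horizontal cylinder $C$ with $w\le s_2\le h$, and $0$ is on the bottom of $C$. Remark \ref{cyl}(1) rules out $s_1>h$, so $S_1$ also lies in $C$.

Suppose that one of the chords has both ends on the same boundary line. Being simple, it spans an interval of length at most $w$. A lift of the other chord that crosses it has an end in the interior of this interval, and at most two lifts do. This contradicts $\iota\ge3$. So both chords traverse $C$, and $|d_i|\le s_i\le h$. Remark \ref{cyl}(2) gives $|d_1-d_2|>2w$.
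\end{proof}

\subsection{Shrinking tall cylinders}

If two distinct cylinders meet, then a closed geodesic of each traverses the other. So $w\ge h'$ and $w'\ge h$, and the product of the moduli $h/w$ and $h'/w'$ is at most $1$. In particular, a tall cylinder is disjoint from every other cylinder of modulus at least $1$.

\begin{defn}
For $0\le t\le1$, let $H_t(M)$ be obtained from $M$ by compressing each tall cylinder, perpendicularly to its core, to height $h-t(h-w)$.
\end{defn}

The compressed cylinders have modulus at least $1$, so a tall cylinder of $H_t(M)$ is one of them or is disjoint from them all. The latter is impossible, since it would already be tall in $M$. Thus $H_1$ maps $X$ into the set $Y$ of surfaces with no tall cylinder.

The family $H_t$ is an equivariant homotopy starting at the identity. To see continuity, note that the tall cylinders of surfaces near $M$ have height and circumference bounded above and below. By compactness, they are continuations of the finitely many cylinders of $M$ with $h\ge w$. The heights and circumferences of these vary continuously. Compressing one of them changes the period of an arc by its algebraic intersection number with the core, times a vector of length $t\max(h-w,0)$ normal to the core. This is continuous in $(M,t)$.

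\begin{defn}
A datum $A'$ \emph{descends from} $A$ at $(M,t)$ if $(M,t)$ lies in the closure of
\[
\{(M',t') : M'\in\cD_A^\circ,\ H_{t'}(M')\in\cD_{A'}\}.
\]
\end{defn}

In that case $M\in\cD_A$ and $H_t(M)\in\cD_{A'}$. By local finiteness, if $M\in\cD_A$ then $A$ has a descendant at $(M,t)$ for every $t$. At $t=0$, it descends from itself.

\begin{prop}\label{monotone}
Suppose that $A'$ and $B'$ descend from $A$ and $B$, respectively, at $(M,t)$. If $\iota(A,B)\le2$, then $\iota(A',B')\le2$.
\end{prop}

We use the following picture of a horizontal cylinder, developed as a strip. On nearby surfaces its boundary saddle connections persist. Their ends develop to \emph{bottom points} $p_k$ and \emph{top points} $q_l$, indexed from left to right. Both sequences are invariant under translation by the period $c$ of the core. Thicken the strip slightly, and slit it vertically downwards from each $p_k$ and upwards from each $q_l$. On all sufficiently near surfaces, vertical flow from the core meets no other singularity within the thickened strip. So the slit strip maps to the surface minus $\Sigma$ by a local translation. Hence a planar square in the thickened strip that meets the core is a square in the surface exactly when it contains no $p_k$ or $q_l$.

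\begin{proof}[Proof of Proposition \ref{monotone}]
Suppose that edges $e'$ of $A'$ and $f'$ of $B'$ have $\iota(e',f')\ge3$. They are chords of $H_t(M)$, so Proposition \ref{three} applies. Up to symmetry, they traverse a tall horizontal cylinder $C$ of $H_t(M)$, of height $h'$, and
\[
d(e')>d(f')+2w\ge 2w-h',\qquad d(f')<d(e')-2w\le h'-2w.
\]
The cylinder $C$ is also tall in $M$. We will find an edge $e$ of $A$ that starts where $e'$ starts and ends no further left. The mirror argument gives an edge $f$ of $B$ that starts where $f'$ starts and ends no further right. Then $\iota(e,f)\ge\iota(e',f')\ge3$ by Remark \ref{cyl}(2), a contradiction.

Choose $(M',t')$ close to $(M,t)$, with $M'\in\cD^\circ_A$ and $M''=H_{t'}(M')\in\cD_{A'}$. Let $p_k,q_l$ be the bottom and top points for $M''$, with $e'$ running from $p_0$ to $q_0$. Every tall cylinder of $M'$ continues either $C$ or a cylinder disjoint from $C$. So the points for $M'$ are $p_k$ and $q_l+u$, where $u$ is a nonnegative multiple of $ic$.

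In $M''$, the edge $e'$ is a chord of a square, which we develop as $Q=(0,s)^2$. By Lemma \ref{limit} and Remark \ref{cyl}(1), $Q$ is close to a square spanning the strip. So $s$ is close to $h'$, and $s>\Re c$.

First, $\Im c\le0$. Otherwise $p_0+c$ is above and to the right of $p_0$, and it can avoid $Q$ only if $\Re(p_0+c)\ge s$. Likewise $\Re(q_0-c)\le0$. Then $\Re(q_0-p_0)\le2\Re c-s$, which contradicts $d(e')>2w-h'$ when $(M',t')$ is close enough to $(M,t)$. It follows that $0\le\Re u\le\Im u$.

Next,
\begin{equation}\label{quadrants}
\text{no }p_k\text{ lies in }(0,\infty)^2,\qquad\text{and no }q_l\text{ lies in }(-\infty,s)^2 .
\end{equation}
Indeed, $0<\Re c<s$ and $\Im c\le0$, so translating such a point by a suitable multiple of $c$ would move it into $Q$.

Now pass to $M'$, and let $r$ be least such that $[0,r]^2$ contains a top point $q_l+u$. We have $r\ge s$ by \eqref{quadrants}, and $r\le s+\Im u$ because $q_0\in\overline Q$. By \eqref{quadrants}, $(0,r)^2$ is a square in $M'$, with contacts $p_0$ and $q_l+u$. If $r=s+\Im u$, we may take $l=0$. Otherwise $\Im q_l<s$, so $\Re q_l\ge s\ge\Re q_0$ by \eqref{quadrants}, and $l\ge0$. The chord from $p_0$ to $q_l+u$ is an edge of $A$ by Lemma \ref{basic}(1), and it is the required edge $e$.
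\end{proof}

\section{The isodelaunay complex}\label{complex}

Write $\cN=\cN(\kappa)$. Only finitely many arcs meet each edge of a given triangulation at most twice, so $\cN$ is locally finite. The $\ell^1$ distance in barycentric coordinates is an invariant metric on it. For $x\in\cN$, let $\mu(x)$ be the set of vertices at which $x$ has its largest coordinate. For each $A$, the condition $A\in\mu(x)$ is closed.

\begin{lem}\label{partition}
Let $Z$ be a $G$-space with an invariant metric, and let $(Z_A)$ be a locally finite closed cover indexed by the Delaunay data, with $gZ_A=Z_{gA}$. Suppose that $\sigma(z)=\{A:z\in Z_A\}$ is a simplex of $\cN$ for every $z$. Then there is an equivariant map $\nu:Z\to\cN$ with $\mu(\nu(z))=\sigma(z)$.
\end{lem}

\begin{proof}
Let $\rho(z)$ be the supremum of the $r\in(0,1]$ for which $\{A:\operatorname{dist}(z,Z_A)<r\}$ is a simplex. The function $\rho$ is positive, invariant and $1$-Lipschitz. Give $\nu(z)$ coordinates proportional to
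\[
\max\bigl(0,\ \rho(z)-\operatorname{dist}(z,Z_A)\bigr).
\]
Their support is a simplex, and they are largest exactly for $A\in\sigma(z)$. Near any point only finitely many of them are nonzero, because the cover and $\cN$ are locally finite. So $\nu$ is continuous.
\end{proof}

\begin{lem}\label{overlap}
Let $\alpha,\beta:Z\to\cN$ be equivariant maps such that, for each $z$, some vertex has positive coordinate in both $\alpha(z)$ and $\beta(z)$. Then $\alpha$ and $\beta$ are equivariantly homotopic.
\end{lem}

\begin{proof}
Normalize the coordinatewise minimum of $\alpha(z)$ and $\beta(z)$. The result shares a simplex with each of them, so straight lines give the homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose points $m_\sigma\in\cD_\sigma$ equivariantly, one for each simplex of $\cN$. This is possible by averaging over the finite stabilizer of $\sigma$. Define $\psi:\cN\to X$ by sending the barycentre of $\sigma$ to $m_\sigma$ and extending linearly over the barycentric subdivision. The open simplex given by a chain $\sigma_0\subset\dots\subset\sigma_k$ has $\mu=\sigma_0$, and all the $m_{\sigma_i}$ lie in $\cD_{\sigma_0}$. So $\psi$ is well defined, and
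\begin{equation}\label{carry}
\psi(x)\in\cD_{\mu(x)} .
\end{equation}
By Lemma \ref{basic}(2) and Proposition \ref{three}, the data whose regions contain a given point of $Y$ span a simplex. Lemma \ref{partition}, for the cover of $Y$ by the sets $\cD_A\cap Y$, gives a map $\nu:Y\to\cN$. Put $\phi=\nu\circ H_1$.

\smallskip\noindent\textbf{The composite $\psi\phi$.}
By \eqref{carry}, $\psi\nu(M)$ lies in every region that contains $M$. So straight lines give an equivariant homotopy from $\psi\nu$ to the inclusion of $Y$ in $X$. Hence $\psi\phi\simeq H_1\simeq\mathrm{id}_X$.

\smallskip\noindent\textbf{The composite $\phi\psi$.}
Cover $\cN\times[0,1]$ by the closed sets
\[
Z_{A'}=\{(x,t): A'\text{ descends from some }A\in\mu(x)\text{ at }(\psi(x),t)\}.
\]
This is a cover by \eqref{carry}. It is locally finite because $H_t(\psi(x))\in\cD_{A'}$ on $Z_{A'}$. The regions indexed by $\sigma(x,t)$ all contain $H_t(\psi(x))$, and their data satisfy $\iota\le2$ by Proposition \ref{monotone}. So $\sigma(x,t)$ is a simplex, and Lemma \ref{partition} gives an equivariant homotopy $\Theta:\cN\times[0,1]\to\cN$.

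Any $A\in\mu(x)$ has positive coordinate in both $x$ and $\Theta(x,0)$. Any $A'\in\sigma(x,1)$ has positive coordinate in both $\Theta(x,1)$ and $\phi\psi(x)$. By Lemma \ref{overlap},
\[
\mathrm{id}_{\cN}\simeq\Theta(\cdot,0)\simeq\Theta(\cdot,1)\simeq\phi\psi .
\]

\smallskip\noindent\textbf{The quotient.}
All these maps and homotopies are equivariant, so $\cH(\kappa)\simeq\cN/G$. As $\cN$ is locally finite and has finitely many orbits of vertices, it has finitely many orbits of simplices. The vertices of a simplex of the barycentric subdivision $\cN'$ lie in distinct orbits. So $\cN'/G$ is a finite regular cell complex, and its barycentric subdivision $\mathcal I(\kappa)=\cN''/G$ is a finite simplicial complex.
\end{proof}

\appendix
\section{The nerve description}\label{app}

Let $\cT$ be the union of the sets $\cD_A\cap\cD_B$ with $\iota(A,B)\ge3$. It is closed. Put $\cF_\sigma=\cD_\sigma\setminus\cT$. The nerve of \cite[Definition 5.8]{Zyk} is $\cN^*=\{\sigma:\cF_\sigma\ne\varnothing\}$. It is an invariant subcomplex of $\cN$, so its quotient is also finite.

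\begin{prop}
The stratum $\cH(\kappa)$ is a homotopy retract of $\cN^*/G$. The two are homotopy equivalent if each nonempty $\cF_\sigma$ is contractible, equivariantly for the stabilizer of $\sigma$.
\end{prop}

\begin{proof}
Lemmas \ref{partition} and \ref{overlap} hold for $\cN^*$. Since $Y$ misses $\cT$, we may construct $\phi$ with values in $\cN^*$, and $\psi\phi\simeq\mathrm{id}$ gives the first claim.

Under the hypothesis, we can instead choose $\psi$ on $\cN^*$ with $\psi(x)\in\cF_{\mu(x)}$. To do so, extend it over the cones $\{x:\mu(x)\supset\sigma\}$ by descending induction on $|\sigma|$, using the contractions. For $t<1$ the map $H_t$ is a homeomorphism, with inverse given by stretching. So each datum whose region contains $H_t(M)$ descends at $(M,t)$ from some datum. By Proposition \ref{monotone}, $H_t$ preserves $X\setminus\cT$, as does $H_1$. Hence every $\sigma(x,t)$ is a simplex of $\cN^*$, and the proof of Theorem \ref{main} applies unchanged.
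\end{proof}

Our two examples use surfaces $M$ that consist of one tall horizontal cylinder. We call the horizontal saddle connections \emph{gaps}, and call a traversing arc \emph{short} if $|d|\le h$. We need three observations.

\smallskip
(a) \emph{$M\in\cT$ if and only if two short arcs intersect three times.} One direction is Proposition \ref{three}. For the other, we may assume $|d|<h$ for both arcs, as $\cT$ is closed. Perturb $M$ generically so that all gaps descend to the right. Grow a square whose lower left corner is the start of the arc with larger drift. It yields an edge ending no further left than that arc. The mirror construction treats the other arc, and Remark \ref{cyl}(2) applies.

\smallskip
(b) \emph{Regions containing $M$.} Perturb $M$ slightly and generically, with $\Im c<0$. Call a bottom point \emph{visible} if it is higher than all those to its right, and a top point visible if it is lower than all those to its left. Suppose that no arc between visible points has drift $h$ on $M$. Then the Delaunay edges are:
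\begin{itemize}
\item the arcs joining two bottom points with only lower points between them;
\item the arcs joining two top points with only higher points between them;
\item for each horizontal interval of length $h$, the arc from the first visible bottom point to the last visible top point over that interval.
\end{itemize}
Indeed, each of these is a chord of a square in the slit strip, and together they form a triangulation. For $\Im c>0$, exchange left and right.

\smallskip
(c) Suppose that $M\in\cD_\sigma$, and that the signs in $\sigma$ force all gaps to be horizontal. By convexity, $\cD_\sigma$ then consists of one-cylinder surfaces of the same type. \emph{If two traversing edges in $\sigma$ have drifts differing by more than $2w$ throughout $\cD_\sigma$, then the cylinder is tall and both edges are short throughout $\cD_\sigma$.} This follows from Remark \ref{cyl}(1), since one of the edges lies in a square of side greater than $w$.

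\smallskip
Below, $b_k=\Re p_k$, with $b_0=0$, and heights are given up to a small positive factor.

\begin{ex}[The two descriptions differ in $\cH(0,0,0)$]
Take three gaps, in the same order on both boundary lines, so that $\Re q_k=\tau+b_k$. Let the gaps have lengths $1,1,10$, and let $\tau=w=12$ and $h=13.5$. Apply (b) with the following heights for $p_0,\dots,p_3$.
\[
\begin{array}{c|c|c}
\text{heights}&\text{visible points}&\text{drifts of traversing edges}\\ \hline
(2,-2,0,1)&p_0,\ q_1&13,\ 1\\
(0,-2,3,1)&p_2,\ q_1&-13,\ -1\\
(0,3,1,-1)&p_1,\ q_0&11,\ -1
\end{array}
\]
Let $\sigma$ consist of these three data. The only edges whose drifts differ by more than $2w$ are $p_0q_1$ and $p_2q_{-5}$, and they intersect twice. So $\sigma$ is a simplex of $\cN$.

Each gap occurs with both signs of slope, so (c) shows that these two edges are short throughout $\cD_\sigma$. On any surface in $\cD_\sigma$, let $p_kp_{k+1}$ be the shorter of the first two gaps. The arcs $p_kq_{k+1}$ and $p_{k+1}q_{k-6}$ have drifts between those of the two edges, and they intersect three times. By (a), $\cD_\sigma\subset\cT$, so $\sigma\notin\cN^*$.
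\end{ex}

\begin{ex}[A set $\cF_\sigma$ in $\cH(1,1)$ that is not star-shaped]
Take four gaps, in opposite orders on the two boundary lines, so that $\Re q_{-l}=\tau-b_l$. Put $L=\tau-h$ and $R=\tau+h-2w$. By (a) and Remark \ref{cyl}(2), a surface with $h>w$ lies in $\cT$ exactly when
\[
[\,b_k+b_l,\ b_{k+1}+b_{l+1}\,]\subset[L,R]\quad\text{for some }k,l .
\]
Apply (b) with $L$ slightly less than $0$ and $R$ slightly greater than $b_1$. Use the heights $(0,-4,-3,-2,-1)$ and $(0,1,-2,-1,2)$ for $p_0,\dots,p_4$. The resulting data $A$ and $B$ do not depend on the gap lengths. So for $\sigma=\{A,B\}$, the set $\cD_\sigma$ contains every surface with $[L,R]=[0,b_1]$.

On $\cD_\sigma$ the first gap is horizontal, because $A$ and $B$ give it opposite slopes. The signs of $A$ on $p_0p_4$ and on the other gaps then make all gaps horizontal. By (c), applied to the edges $p_0q_0$ of $A$ and $p_1q_{-8}$ of $B$, we have $L\le0<b_1\le R$ on $\cD_\sigma$.

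Put $\delta=2b_2-w$. Any $m\in\cF_\sigma$ has $\delta>L$ or $\delta<R$. In each case we give a surface in $\cF_\sigma$, with $[L,R]=[0,b_1]$, whose segment to $m$ meets $\cT$ when $\eta>0$ is small.
\begin{itemize}
\item If $\delta>L$ at $m$, take gap lengths $3,3,1,5+\eta$. The only intervals short enough to fit in $[0,3]$ are translates of $[\delta,2b_3-w]=[-\eta,2-\eta]$ by multiples of $w$. None fits, but this interval enters $[L,R]$ along the segment to $m$.
\item If $\delta<R$ at $m$, take gap lengths $5,2+\eta,1,1$. Intervals involving the first gap are too long to fit in $[0,5]$. Modulo $w$, the others lie in $[1-\eta,w]$ and end at or beyond $5+\eta$. None fits, but $[2b_1-w,\delta]=[1-\eta,5+\eta]$ enters $[L,R]$ along the segment to $m$.
\end{itemize}
So $\cF_\sigma$ is nonempty and is not star-shaped about any point.
\end{ex}

\end{document}
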